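\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Voids in a union of balls]{The maximum number of voids in a union of
  balls in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that a union of $n$ unit balls in $\R^4$ can enclose
  $n^2-O(n^{5/3})$ voids. The Upper Bound Theorem is therefore asymptotically
  exact for the third Betti number of \v{C}ech complexes in $\R^4$.
\end{abstract}
\maketitle

In~\cite{EP}, H.~Edelsbrunner and J.~Pach study how large the Betti numbers of
a union $U$ of $n$ closed unit balls in $\R^d$ can be. By the nerve theorem,
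these are the Betti numbers of the \v{C}ech complex of the centers. We are
concerned with the top one, $b_{d-1}(U)$. By Alexander duality it counts the
\emph{voids} of $U$, which are the bounded components of $\R^d\setminus U$.

The upper bound comes from convexity. Each void contains a vertex of the
Voronoi diagram of the centers, and that diagram is the projection of a
polyhedron in $\R^{d+1}$ with $n$ facets. P.~McMullen's Upper Bound
Theorem~\cite{Mc} then gives $O(n^{\lceil d/2\rceil})$ voids. The same holds for
balls of unequal radii, with power diagrams in place of Voronoi
diagrams~\cite{Au,Ed}. For the Voronoi vertices themselves, R.~Seidel~\cite{Se}
found the exact maximum, which agrees with McMullen's bound to leading order.

Voids are much harder to produce than vertices. A vertex accounts for a void
only if it is a local maximum of the distance to the centers, and all of these
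maxima must be separated from one another by a single level set. Edelsbrunner
and Pach proved that $n^{\lceil d/2\rceil}$ is nevertheless the correct order of
growth. Their points lie on $\lceil d/2\rceil$ circles or circular arcs, as in
Lenz's construction for unit distances~\cite{Er}. This leaves the problem of the
leading constant. In the plane the triangular lattice gives $(2-o(1))n$ voids,
which matches the upper bound. To our knowledge, the constant has not been
determined in any dimension $d\geq3$.

For $n\geq5$ balls in $\R^4$, of any radii, the upper bound reads
\begin{equation}\label{eq:upper}
   b_3(U)\ \leq\ (n-2)(n-3)\,.
\end{equation}
To come close to it, almost every pair of centers must have adjacent Voronoi
cells. A construction that joins the points of one arc to those of another uses
only about half of the pairs. We show that any number of arcs can be made to
interact in pairs.

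\begin{theorem}\label{Th:main}
  For all integers $q,m\geq2$, there are $qm+q(q-1)$ unit balls in $\R^4$ whose
  union has at least
  \[
     q(q-1)(m-1)^2
  \]
  voids.
\end{theorem}

Let $V(n)$ be the maximum number of voids in a union of $n$ unit balls in
$\R^4$. Theorem~\ref{Th:main} and~\eqref{eq:upper} give
\begin{equation}\label{eq:asymptotic}
   n^2-5n^{5/3}\ \leq\ V(n)\ \leq\ (n-2)(n-3)\qquad(n\geq5)\,.
\end{equation}
Thus $V(n)/n^2\to1$, which settles the problem in dimension four. The same
estimates hold when the radii are arbitrary. They also hold for the maximum
number of local maxima of the distance function to $n$ points in $\R^4$.

Here is the plan of the construction. We place $m$ points on each of $q$ very
short arcs in $\R^3$, so that every two arcs span a grid of $(m-1)^2$ Voronoi
vertices. These vertices need not be critical for the squared distance function.
If two arcs approximately satisfy three equations, then adding one quadratic
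function turns their whole grid into local maxima of nearly equal height. The
fourth dimension lets us perform this addition with one extra ball above $\R^3$,
and a second time with its mirror image. Each pair of arcs gets its own two
balls, at a negligible total cost.

There are of order $q^2$ equations and only of order $q$ parameters. To get
around this, we exhibit an arc that has exact partners arbitrarily close to
itself. Choosing each new partner much closer than the previous ones makes all
pairs satisfy the equations as accurately as we wish. The main work is to check
that no grid is destroyed by a third arc or by the extra balls of another pair.

The leading constant remains unknown for $d=3$ and for $d\geq5$.
Section~\ref{S:corners} relates voids to maxima at corners and treats a single
pair of arcs. Section~\ref{S:proof} constructs the $q$ arcs and proves
Theorem~\ref{Th:main}.

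%
%
\section{Voids and maxima at corners}\label{S:corners}

We first recall the proof of~\eqref{eq:upper}. Let the balls have centers $p_i$
and radii $r_i$. The complement of their union is the set where
$\min_i(|y-p_i|^2-r_i^2)$ is positive. This minimum is the largest value of
$|y|^2+h$ over the points $(y,h)$ of the polyhedron
\[
   \Pi\ :=\ \{(y,h)\in\R^4\times\R\ :\
      h\leq|p_i|^2-r_i^2-2\ip{p_i}{y}\ \mbox{ for all } i\}\,.
\]
It attains a maximum in each void, and this gives a local maximum of $|y|^2+h$
on $\Pi$. That function is strictly increasing on vertical lines and strictly
convex on all other lines. Its local maxima on $\Pi$ are therefore vertices.

If $\Pi$ has a vertex, then one more halfspace cuts it down to a $5$-polytope
that retains all of its vertices. By the Upper Bound Theorem~\cite{Mc}, a
$5$-polytope with at most $N$ facets has at most $(N-3)(N-4)$ vertices. Taking
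$N=n+1$ bounds the number of local maxima, and hence the number of voids, by
$(n-2)(n-3)$.\smallskip

For the lower bound we need a certificate for a void that survives
perturbation. A \emph{trap} for a continuous function $F\colon\R^N\to\R$ is a
compact set $B$ such that $F<0$ on the boundary of $B$ and $F>0$ at some point
of $B$. The component of $\{F>0\}$ through that point lies in the interior of
$B$. A trap for $F$ is also a trap for every continuous function that is
uniformly close enough to $F$ on $B$. We say that $F$ \emph{has $t$ traps} if it
has $t$ traps with pairwise disjoint interiors.

For a finite set $P$, write
\[
   D_P(y)\ :=\ \min_{p\in P}|y-p|^2\,.
\]
If $D_P-1$ has $t$ traps, then the unit balls centered at the points of $P$
enclose at least $t$ voids.

\begin{lemma}\label{L:sum}
  Let $f$ and $g$ be continuous functions on $\R^N$. If $f+g$ has $t$ traps,
  then so does the function
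  \[
     G(y,h)\ :=\ \min\{f(y)+h,\ g(y)-h\}
  \]
  on $\R^N\times\R$.
\end{lemma}

\begin{proof}
  Let $B$ be a trap for $f+g$, and let $H>\max_B(|f|+|g|)$. We have
  $G\leq(f+g)/2$, with equality when $h=(g-f)/2$. Also $G<0$ on
  $B\times\{-H,H\}$. Hence $B\times[-H,H]$ is a trap for $G$.
\end{proof}

A \emph{bowl} is a function on $\R^3$ of the form $|y-o|^2-\tau$, with
$o\in\R^3$ and $\tau\in\R$. Equivalently, it is the sum of $|y|^2$ and an affine
function. The next proposition reduces our problem to three dimensions.

\begin{proposition}\label{P:lift}
  Let $P\subset\R^3$ be finite and let $\psi_1,\dotsc,\psi_s$ be bowls. If
  $D_P+\min_i\psi_i$ has $t$ traps, then there are $|P|+2s$ unit balls in $\R^4$
  whose union has at least $2t$ voids.
\end{proposition}

\begin{proof}
  Write $\psi_i(y)=|y-o_i|^2-\tau_i$. For $\delta>0$, let
  $Q\subset\R^3\times\R$ consist of the points
  \[
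     (\delta p,\,0)\quad(p\in P)\qquad\mbox{and}\qquad
     \bigl(\delta o_i,\ \pm(2-\tfrac12\delta^2\tau_i)\bigr)
     \quad(1\leq i\leq s)\,.
  \]
  Put $x=(\delta y,\,1+\frac12\delta^2h)$. Uniformly for $(y,h)$ in a compact
  set,
  \begin{align*}
     |x-(\delta p,0)|^2-1\ &=\ \delta^2\bigl(|y-p|^2+h\bigr)+O(\delta^4)\,,\\
     |x-(\delta o_i,2-\tfrac12\delta^2\tau_i)|^2-1\
        &=\ \delta^2\bigl(\psi_i(y)-h\bigr)+O(\delta^4)\,.
  \end{align*}
  The distance from $x$ to each remaining point of $Q$ tends to $3$ as
  $\delta\to0$. It follows that
  \[
     \delta^{-2}\bigl(D_Q(x)-1\bigr)\ \longrightarrow\
     \min\bigl\{D_P(y)+h,\ \min_i\psi_i(y)-h\bigr\}
  \]
  uniformly on compact sets. The limit has $t$ traps by Lemma~\ref{L:sum}. For
  small $\delta$, the function $D_Q-1$ thus has $t$ traps close to $(0,0,0,1)$.
  Since $Q$ is symmetric about $\R^3\times\{0\}$, their mirror images are $t$
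  further traps.
\end{proof}

We now produce traps from two short curves. An \emph{arc} is a parametrized
curve
\[
   J(s)\ =\ p+su+\tfrac12s^2k\,,\qquad p,u,k\in\R^3\,,
\]
which we identify with the triple $(p,u,k)\in\R^9$. Two arcs $J=(p,u,k)$ and
$J'=(p',u',k')$ are \emph{skew} if $p'-p$, $u$ and $u'$ are linearly
independent. In that case there is a unique point $c$ with
\begin{equation}\label{eq:center}
   |c-p|=|c-p'|\,,\qquad \ip{c-p}{u}=0\,,\qquad \ip{c-p'}{u'}=0\,.
\end{equation}
Indeed, these are three independent linear equations for $c$, so $c$ also
depends smoothly on $p,u,p',u'$. We call $c$ the \emph{center} of the pair. The
\emph{power} $\pi$ and the \emph{bowl} $\psi$ of the pair are
\begin{align}
   \pi(y)\ &:=\ |y-c|^2-|p-c|^2\,,\notag\\
   \psi(y)\ &:=\ 2|y-c|^2-\tfrac12|y-p|^2-\tfrac12|y-p'|^2\,.\label{eq:bowl}
\end{align}
By~\eqref{eq:center}, $\pi(J(s))=as^2+O(s^3)$ and $\pi(J'(s))=a's^2+O(s^3)$,
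where
\[
   a\ :=\ |u|^2+\ip{p-c}{k}\,,\qquad a'\ :=\ |u'|^2+\ip{p'-c}{k'}\,.
\]
Let $v$ and $v'$ be the orthogonal projections of $u$ and $u'$ to the plane
$W:=(p'-p)^\perp$. They form a basis of $W$. We call the pair \emph{tuned} if
\begin{equation}\label{eq:tuned}
   \ip{v}{v'}=0\,,\qquad a=\tfrac14|v|^2\,,\qquad a'=\tfrac14|v'|^2\,.
\end{equation}

Fix $m\geq2$. For a skew pair, define two functions on $W$ by
\begin{align*}
   f(\xi)\ &:=\ 2|\xi|^2+\min_{0\leq j<m}\bigl(aj^2-2j\ip{\xi}{v}\bigr)\,,\\
   g(\xi)\ &:=\ 2|\xi|^2+\min_{0\leq j<m}\bigl(a'j^2-2j\ip{\xi}{v'}\bigr)\,,
\end{align*}
where $j$ runs over integers. A pair is \emph{good} if it is skew and
$f+g-2\sigma$ has $(m-1)^2$ traps in $W$ for some $\sigma\in\R$.

\begin{lemma}\label{L:good}
  Every tuned pair is good, and the good pairs form an open subset of
  $\R^9\times\R^9$.
\end{lemma}

\begin{proof}
  For a tuned pair, \eqref{eq:tuned} gives
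  \[
     f(\xi)+g(\xi)\ =\ 4\min_{0\leq j,j'<m}
        \bigl|\xi-\tfrac14(jv+j'v')\bigr|^2\,.
  \]
  The points $\frac14(jv+j'v')$ are the vertices of a grid of $(m-1)^2$
  rectangles. On the boundary of each rectangle, $f+g$ is at most
  $\frac1{16}\max\{|v|^2,|v'|^2\}$. At its center, $f+g$ equals
  $\frac1{16}(|v|^2+|v'|^2)$. If $2\sigma$ lies strictly between these two
  numbers, then every rectangle is a trap.

  Being skew is an open condition. Identify $W$ with $\R^2$ by means of the
  basis $v,v'$. Then $f+g$ varies continuously with the pair, uniformly on
  compact subsets of $\R^2$, and so its traps persist.
\end{proof}

\begin{proposition}\label{P:grid}
  Let $J,J'$ be a good pair, with center $c$, bowl $\psi$ and $\sigma$ as
  above. Put
  \[
     P\ :=\ \{J(j\eps),\ J'(j\eps)\ :\ j=0,\dotsc,m-1\}\,.
  \]
  For all small $\eps>0$, the function $D_P+\psi-\sigma\eps^2$ has $(m-1)^2$
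  traps, all within distance $O(\eps)$ of $c$.
\end{proposition}

\begin{proof}
  Use the coordinates $(\xi,h)\in W\times\R$ given by
  \[
     y\ =\ c+\eps\xi+\eps^2h\,\frac{p'-p}{|p'-p|^2}\,.
  \]
  By~\eqref{eq:center} and~\eqref{eq:bowl},
  \[
     |y-p|^2+\psi(y)\ =\ 2|y-c|^2+\ip{y-c}{p'-p}
     \ =\ \eps^2\bigl(2|\xi|^2+h\bigr)+O(\eps^4)\,.
  \]
  Moreover,
  \begin{align*}
     |y-J(j\eps)|^2-|y-p|^2\ &=\ \pi(J(j\eps))-2\ip{y-c}{J(j\eps)-p}\\
       &=\ \eps^2\bigl(aj^2-2j\ip{\xi}{v}\bigr)+O(\eps^3)\,.
  \end{align*}
  The same formulas hold for $J'$, with $-h$ in place of $h$. Hence
  \[
     \eps^{-2}\bigl(D_P(y)+\psi(y)-\sigma\eps^2\bigr)\ \longrightarrow\
     \min\{f(\xi)-\sigma+h,\ g(\xi)-\sigma-h\}
  \]
  uniformly for $(\xi,h)$ in compact sets. The limit has $(m-1)^2$ traps by
  Lemma~\ref{L:sum}.
\end{proof}

\begin{example}
  The arcs $J(s)=(s,0,-1+\frac38s^2)$ and $J'(s)=(0,s,1-\frac38s^2)$ form a
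  tuned pair with center $0$ and bowl $|y|^2-1$. Apart from their curvature,
  they are the two opposite arcs used in $\R^3$ in~\cite{EP}.
  Propositions~\ref{P:lift} and~\ref{P:grid} give $2m+2$ unit balls in $\R^4$
  with $2(m-1)^2$ voids. This is the case $q=2$ of Theorem~\ref{Th:main}, and it
  asymptotically reaches half of the bound~\eqref{eq:upper}.
\end{example}

%
%
\section{Proof of Theorem~\ref{Th:main}}\label{S:proof}

We keep $m$ fixed. Suppose that arcs $J_i=(p_i,u_i,k_i)$ are pairwise skew. For
an unordered pair of indices $S=ij$, write $c_S$, $\pi_S$ and $\psi_S$ for the
center, power and bowl of $J_i,J_j$. Theorem~\ref{Th:main} will follow from a
statement about such arcs.

\begin{theorem}\label{Th:arcs}
  For every $q\geq2$ there are $q$ arcs, any two of which form a good pair, such
  that
  \begin{enumerate}
   \item[(A)] $\pi_S(p_l)>0$ whenever $l$ is not an index of $S$;
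   \item[(B)] $4|c_S-c_T|^2>\pi_T(p_i)+\pi_T(p_j)$ whenever $S=ij$ and
              $T\neq S$.
  \end{enumerate}
\end{theorem}

Condition (A) keeps the other arcs away from the grid of a pair, and condition
(B) keeps the other bowls away from it.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
  Take the arcs of Theorem~\ref{Th:arcs}, and choose a number $\sigma_S$ for
  each good pair $S$. For $\eps>0$, let $P$ consist of the points $J_i(j\eps)$,
  for all $i$ and $0\leq j<m$. Let $P_S\subset P$ consist of the points on the
  two arcs of $S$. Put
  \[
     F\ :=\ D_P+\min_S\,(\psi_S-\sigma_S\eps^2)\,.
  \]
  For $S=ij$ and $T\neq S$, formula~\eqref{eq:bowl} and condition (B) give
  \[
     \psi_S(c_T)-\psi_T(c_T)\ =\
     2|c_S-c_T|^2-\tfrac12\bigl(\pi_T(p_i)+\pi_T(p_j)\bigr)\ >\ 0\,.
  \]
  By (A), the two points $p_i$ indexed by $T$ are strictly closer to $c_T$ than
  any other $p_l$ is. The right side of (B) is nonnegative, so the centers are
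  distinct. Hence the centers $c_T$ have disjoint neighborhoods, independent of
  $\eps$, on which
  \[
     F\ =\ D_{P_T}+\psi_T-\sigma_T\eps^2
  \]
  for all small $\eps$. By Proposition~\ref{P:grid}, $F$ then has
  $\binom q2(m-1)^2$ traps. Now apply Proposition~\ref{P:lift}, with $|P|=qm$
  and $s=\binom q2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:arcs}]
  Let $\be_1,\be_2,\be_3$ be the standard basis of $\R^3$. Our first arc is
  \[
     J_0\ :=\ (0,\be_1,\be_2)\,.
  \]
  We begin by finding arcs close to $J_0$ that form a tuned pair with it.

  Fix $z>0$ and let $\theta>0$ be small. Error terms below refer to
  $\theta\to0$ with $z$ fixed. Set
  \[
     b:=(1,\,\theta,\,2z\theta)\,,\qquad
     \alpha:=\tfrac14\bigl(1-|b|^{-2}\bigr)\,,\qquad
     c:=(0,\,1-\alpha,\,z)\,.
  \]
  Then $\alpha=O(\theta^2)$ is positive, $\be_1\times b=(0,-2z\theta,\theta)$,
  and
  \[
     \ip{c}{b}=\theta(1-\alpha+2z^2)\,,\qquad
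     \ip{c}{\be_1\times b}=-\theta z(1-2\alpha)\,.
  \]
  Define
  \[
     \rho:=\frac{2\ip{c}{b}}{|b|^2}\,,\qquad
     \nu:=\frac{\ip{c}{b}}{\ip{c}{\be_1\times b}}\,,\qquad
     p:=\rho\,b\,,\qquad
     u:=b+\nu\,\be_1\times b\,.
  \]
  Since $\nu=-(1+2z^2)/z+O(\theta^2)$, we have
  \begin{equation}\label{eq:expansion}
   \begin{split}
     \rho\ &=\ 2(1+2z^2)\,\theta+O(\theta^3)\,,\\
     u\ &=\ \bigl(1,\ (3+4z^2)\,\theta,\ -\theta/z\bigr)+O(\theta^3)\,.
   \end{split}
  \end{equation}

  The vectors $p,\be_1,u$ are independent because $\rho$ and $\nu$ are nonzero.
  The choices of $\rho$ and $\nu$ give
  \begin{equation}\label{eq:tangent}
     |p|^2=2\ip{c}{p}\qquad\mbox{and}\qquad\ip{c-p}{u}=0\,,
  \end{equation}
  and clearly $\ip{c}{\be_1}=0$. For every $k$, the arcs $J_0$ and $(p,u,k)$ are
  thus skew, with center $c$. The projection of $u$ to $b^\perp$ is
  $v=\nu\,\be_1\times b$. The projection $v_0$ of $\be_1$ lies in the span of
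  $\be_1$ and $b$, so it is orthogonal to $v$. Furthermore,
  \[
     |\be_1|^2+\ip{-c}{\be_2}\ =\ \alpha\ =\ \tfrac14|v_0|^2\,.
  \]
  These are two of the equations~\eqref{eq:tuned}. The third holds for
  \[
     k\ :=\ \frac{|u|^2-\frac14|v|^2}{1-\alpha-\rho\theta}\ \be_2\,.
  \]
  We have found an arc $J(z,\theta):=(p,u,k)$ that is tuned with $J_0$. As
  $\theta\to0$, we have $p\to0$, $u\to\be_1$ and $v\to0$. Hence
  $J(z,\theta)\to J_0$.\smallskip

  We now add such arcs one at a time. For the induction, it helps to admit one
  formal pair $00$, both of whose indices are $0$, with
  \[
     c_{00}:=\be_2\qquad\mbox{and}\qquad
     \pi_{00}(y):=|y|^2-2\ip{\be_2}{y}\,.
  \]
  We claim that for every $N\geq0$ there are arcs $J_1,\dotsc,J_N$ such that
  \begin{itemize}
   \item any two distinct arcs among $J_0,\dotsc,J_N$ form a good pair;
   \item (A) and (B) hold for all pairs, including $00$;
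   \item $c_{0i}=(0,\,1-\alpha_i,\,z_i)$ with $\alpha_i,z_i>0$, for
         $1\leq i\leq N$.
  \end{itemize}
  There is nothing to prove for $N=0$, and the case $N=q-1$ implies the theorem.

  Suppose that $J_0,\dotsc,J_{N-1}$ have been chosen. Put $J_N:=J(z,\theta)$,
  where we will first take $z$ small and then take $\theta$ small. We keep the
  notation $p=p_N$, $u=u_N$ and $c=c_{0N}$. In what follows, $i$ ranges over
  $1,\dotsc,N-1$.

  The pair $0N$ is tuned and its center has the required form. The pair $iN$
  tends to the good pair $0i$ as $\theta\to0$. By Lemma~\ref{L:good}, all pairs
  of distinct arcs are good for small $\theta$.

  Let $\theta\to0$ and then $z\to0$. Then $p_N$ tends to $p_0=0$. The center and
  power of $iN$ tend to those of $0i$, and the center and power of $0N$ tend to
  those of $00$. Thus each inequality in (A) or (B) tends to the one obtained by
  replacing $N$ with $0$. When that is an inequality of the induction
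  hypothesis, it is strict. The original inequality then holds for every
  sufficiently small $z$, provided that $\theta$ is small enough in terms of $z$.

  This covers (A) unless $(S,l)$ is $(00,N)$, $(0i,N)$ or $(iN,0)$. It covers
  (B) unless $\{S,T\}$ is $\{00,0N\}$ or $\{0i,iN\}$. The power of a pair
  vanishes at the two base points of that pair, so these remaining cases follow
  from
  \begin{gather}
     0\ <\ \pi_{00}(p)\ <\ 4|c-c_{00}|^2\,,\label{eq:first}\\
     \pi_{0i}(p)\ >\ 0\,,\qquad \pi_{iN}(0)\ >\ 0\,,\label{eq:second}\\
     \pi_{0i}(p)+\pi_{iN}(0)\ <\ 4|c_{iN}-c_{0i}|^2\,.\label{eq:third}
  \end{gather}

  By~\eqref{eq:tangent},
  \[
     \pi_{00}(p)\ =\ 2\ip{c-c_{00}}{p}\ =\ 2\rho\theta\,(2z^2-\alpha)\,.
  \]
  This is positive for small $\theta$ and tends to $0$, whereas
  $|c-c_{00}|\geq z$. This proves~\eqref{eq:first}.

  For the other inequalities, put
  \[
     X_i\ :=\ \alpha_i+2z(z-z_i)\,,\qquad
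     Y_i\ :=\ (3+4z^2)\,\alpha_i+\frac{z_i-z}{z}\,.
  \]
  As $z\to0$, we have $X_i\to\alpha_i>0$ and $Y_i\to+\infty$. We may therefore
  fix $z$ so small that, in addition,
  \begin{equation}\label{eq:XY}
     0<X_i<Y_i\qquad\mbox{and}\qquad Y_i>1+2z^2\qquad\mbox{for all } i\,.
  \end{equation}
  Since $\pi_{0i}(y)=|y|^2-2\ip{c_{0i}}{y}$, equation~\eqref{eq:tangent} gives
  \begin{equation}\label{eq:X}
     \pi_{0i}(p)\ =\ 2\ip{c-c_{0i}}{p}\ =\ 2\rho\theta\,(X_i-\alpha)\,.
  \end{equation}

  Set $\Delta:=c_{iN}-c_{0i}$. We have $(p,u)=(0,\be_1)+O(\theta)$, and the
  center of a skew pair depends smoothly on these data. Hence
  $\Delta=O(\theta)$. Both $c_{iN}-p$ and $c-p$ are orthogonal to $u$,
  so~\eqref{eq:expansion} gives
  \[
     \ip{\Delta}{u}\ =\ \ip{c-c_{0i}}{u}\ =\ \theta Y_i+O(\theta^3)\,.
  \]
  Because $|u|=1+O(\theta^2)$ and $u-b=O(\theta)$, we obtain
  \begin{equation}\label{eq:Delta}
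     |\Delta|\ \geq\ \theta Y_i-O(\theta^3)\qquad\mbox{and}\qquad
     \ip{\Delta}{b}\ =\ \theta Y_i+O(\theta^2)\,.
  \end{equation}
  The function $\pi_{iN}-\pi_{0i}$ is affine, with gradient $-2\Delta$. Compare
  its values at $0$ and at $p$, using $\pi_{0i}(0)=\pi_{iN}(p)=0$. This yields
  \begin{equation}\label{eq:Y}
     \pi_{iN}(0)+\pi_{0i}(p)\ =\ 2\ip{\Delta}{p}
     \ =\ 2\rho\theta\,\bigl(Y_i+O(\theta)\bigr)\,.
  \end{equation}
  For small $\theta$, the inequalities~\eqref{eq:second} now follow
  from~\eqref{eq:X}, \eqref{eq:Y} and $0<X_i<Y_i$.

  Finally, by~\eqref{eq:expansion} and~\eqref{eq:Y}, the left side
  of~\eqref{eq:third} is $4(1+2z^2)Y_i\,\theta^2+O(\theta^3)$.
  By~\eqref{eq:Delta}, its right side is at least
  $4Y_i^2\,\theta^2-O(\theta^3)$. So~\eqref{eq:third} holds for small $\theta$,
  by~\eqref{eq:XY}. This completes the induction.
\end{proof}

Two ingredients above have precedents. Grids of maxima spanned by short
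orthogonal arcs, and the use of extra balls on both sides of a hyperplane to
close voids in even dimensions, appear in~\cite{EP}. Our bowls differ from one
another by affine functions. Adding a linear function to control which critical
points on a manifold with corners affect its topology is a device of Bihan and
Sottile~\cite{BS}, who use it to discard critical points rather than to gain
them.

It remains to derive the lower bound in~\eqref{eq:asymptotic}. It is vacuous for
$n\leq125$. For $n>125$, take
\[
   q:=\lfloor n^{1/3}\rfloor\qquad\mbox{and}\qquad
   m:=\lfloor n/q\rfloor-q+1\,.
\]
Then $q,m\geq2$ and $qm+q(q-1)=q\lfloor n/q\rfloor\leq n$. Any unused balls may
be placed far away. Since $q(m-1)>n-q^2-q>0$, Theorem~\ref{Th:main} gives
\[
   V(n)\ \geq\ \Bigl(1-\frac1q\Bigr)(n-q^2-q)^2
       \ \geq\ n^2-\frac{n^2}{q}-2n(q^2+q)\ \geq\ n^2-5n^{5/3}\,.
\]

\begin{thebibliography}{9}

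\bibitem{Au}
F.~Aurenhammer, \emph{Power diagrams: properties, algorithms and applications},
SIAM J. Comput. \textbf{16} (1987), 78--96.

\bibitem{BS}
F.~Bihan and F.~Sottile, \emph{Betti number bounds for fewnomial hypersurfaces
via stratified Morse theory}, Proc. Amer. Math. Soc. \textbf{137} (2009),
2825--2833.

\bibitem{Ed}
H.~Edelsbrunner, \emph{The union of balls and its dual shape}, Discrete Comput.
Geom. \textbf{13} (1995), 415--440.

\bibitem{EP}
H.~Edelsbrunner and J.~Pach, \emph{Maximum Betti numbers of \v{C}ech complexes},
40th International Symposium on Computational Geometry (SoCG 2024), LIPIcs,
vol.~293, 2024.

\bibitem{Er}
P.~Erd\H{o}s, \emph{On sets of distances of $n$ points in Euclidean space},
Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 165--169.

\bibitem{Mc}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope},
Mathematika \textbf{17} (1970), 179--184.

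\bibitem{Se}
R.~Seidel, \emph{Exact upper bounds for the number of faces in $d$-dimensional
Voronoi diagrams}, Applied Geometry and Discrete Mathematics: The Victor Klee
Festschrift, Amer. Math. Soc., 1991, pp.~517--529.

\end{thebibliography}

\end{document}
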